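# Scaling of Lyapunov exponents and their fluctuations at crises

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a scaling law for the generalized Lyapunov exponents $L(q)$ of the logistic map on both sides of every interior and band-merging crisis. For small $q$, and on a parameter set of density one at the crisis, a parameter change $\varepsilon$ changes $L(q)$ by $|\varepsilon|^{\gamma(q)}$ times a periodic function of $\log|\varepsilon|$, to leading order. Here $\gamma(q)=(1-q)/2+L(q)/\chi$, and $\chi$ is the exponent of the periodic orbit that mediates the crisis. The Lyapunov exponent has a square-root singularity on each side, and its $k$th cumulant carries up to $k-1$ further logarithms. The "knee" seen at band merging is not a jump between two finite slopes: beyond the crisis, the square-root amplitude oscillates with mean exactly zero.

## I. INTRODUCTION

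This paper determines how the maximal Lyapunov exponent (MLE) of the logistic map, and its fluctuations, vary as the parameter passes through a crisis.

A crisis is a collision of a chaotic attractor with an unstable periodic orbit [1]. At an *interior* crisis the bands of a periodic window suddenly widen. At a *merging* crisis they join in pairs. Mehra and Ramaswamy [2] compared the two numerically. At interior crises they found a sigmoidal MLE, rising with a power close to $1/2$, and a large increase of the fluctuations. This agrees with the arguments of Grebogi, Ott and Yorke [1] and of Pompe and Leven [3]. At merging crises they found a knee, which they fitted by two straight lines, and no change in the fluctuations.

Rigorous work has concerned continuity and orders of magnitude. Homburg and Young [4] obtained the asymptotic frequency of bursts after a crisis. The natural measure and its entropy are continuous on suitable chaotic parameter sets [5]. Baladi, Benedicks and Schnellmann [6] bounded the response of Hölder observables at typical chaotic parameters by $|\varepsilon|^{1/2}$ times a power of $|\log|\varepsilon||$. At mixing parameters with a preperiodic critical point, they showed that the order $|\varepsilon|^{1/2}$ is attained by some observable along a sequence of parameters. Their lower bound excludes crises, and the unbounded observable $\log|f'|$ is not covered. Regularity of the variance, for Hölder observables near mixing parameters, is treated in [7].

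We obtain the leading term itself, with a power-law remainder, for the generating function of the local Lyapunov exponents. Section II states and proves the results and applies them to the two kinds of crisis. Section III discusses related work and the limits of the results.

## II. The Lyapunov exponents near a crisis

Let $f=f_r$, $f_r(x)=rx(1-x)$, with critical point $c=1/2$ and critical value $v=r/4$. Put $v_k=f^k(v)$ and $D_k=Df^k(v)$. The generalized Lyapunov exponent is

$$L_r(q)=\lim_{N\to\infty}\frac1N\log Z_N,\qquad Z_N=\int_0^1|Df_r^N|^q\,dx. \tag{1}$$

Suppose that $L_r$ exists and is analytic near $0$. By Chernoff's bound and the Borel–Cantelli lemma, the MLE of almost every orbit is $\lambda(r)=L_r'(0)$. The spectrum $\psi$ of local exponents used in [2] is, near its minimum, the Legendre transform of $L_r$. We measure fluctuations by its inverse curvature $\sigma^2(r)=L_r''(0)$ and by the higher cumulants $L_r^{(k)}(0)$.

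Let $r_c<4$ be a *Misiurewicz–Thurston* parameter: some $p=f^\ell(v)$ is a repelling periodic point, of period $d$ and multiplier $\mu$. Put $\chi=d^{-1}\log|\mu|$. Put $T=\log\mu$ if $\mu>0$, and $T=2\log|\mu|$ if $\mu<0$. Write $r=r_c+\varepsilon$, $L=L_{r_c}$ and $\lambda_c=\lambda(r_c)$.

Crises are such parameters. At an *$n$-band crisis*, $n\ge2$, there is an interval $J$ centred at $c$ such that $J,\dots,f^{n-1}J$ have disjoint interiors and $f^n$ maps each half of $J$ monotonically onto $J$. Then $p$ is the endpoint of $J$ fixed by $f^n$, and $T=n\chi$. The crisis is interior if $d=n$, and then $\mu>0$. Otherwise it is merging, with $d=n/2$ and $\mu<0$.

We use three known facts.

* The map $f_{r_c}$ has a unique invariant probability density $\rho$, and $\lambda_c>0$. Its periodic orbits are repelling, and the preimages of $c$ are dense [8].
* Let $\hat v_r$ be the continuation of $v$ as a preperiodic point. Then $r/4-\hat v_r=\kappa\varepsilon+O(\varepsilon^2)$, where $\kappa=\frac{r_c-1}{2r_c}\sum_{k\ge0}D_k^{-1}>0$ [9].
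* There is $\zeta>0$ such that, for every small $\alpha>0$ and a suitable $C_0$, the set $\Omega\ni r_c$ of parameters satisfying
$$|D_k|\ge C_0^{-1}e^{\zeta k},\qquad |v_k-c|\ge C_0^{-1}e^{-\alpha k}\qquad(k\ge0) \tag{2}$$
has Lebesgue density one at $r_c$. This is the Benedicks–Carleson construction [10], in the form of [8, Sec. V.6].

Fix $\eta=10^{-3}$, $\theta=1/30$ and $\alpha\le\zeta\eta/8$. Some exclusion of parameters is unavoidable, because periodic windows accumulate at $r_c$.

**Theorem 1.** *There is $q_0>0$ such that, for $r\in\Omega$ close to $r_c$, the limit (1) exists for real $|q|<q_0$ and extends holomorphically to the disc $|q|<q_0$. Uniformly in this disc,*

$$L_r(q)-L(q)=|\varepsilon|^{\gamma(q)}G_\pm(q,\log|\varepsilon|)+O(|\varepsilon|^{0.53}),\qquad \gamma(q)=\frac{1-q}{2}+\frac{L(q)}{\chi}, \tag{3}$$

*where $\pm$ is the sign of $\varepsilon$ and $|\gamma-\frac12|<\eta$. The functions $G_\pm(q,x)$ are continuous, holomorphic in $q$, $T$-periodic in $x$, and zero at $q=0$.*

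Cauchy's formula allows us to differentiate (3). With $g_\pm=\partial_qG_\pm(0,\cdot)$,

$$\lambda(r)-\lambda_c=|\varepsilon|^{1/2}g_\pm(\log|\varepsilon|)+O(|\varepsilon|^{0.53}), \tag{4}$$

and, for $k\ge2$,

$$L_r^{(k)}(0)-L^{(k)}(0)=k\Big[\Big(\frac{\lambda_c}{\chi}-\frac12\Big)\log|\varepsilon|\Big]^{k-1}(\lambda(r)-\lambda_c)+O\big(|\varepsilon|^{1/2}|\log|\varepsilon||^{k-2}\big). \tag{5}$$

**Theorem 2.** *At every crisis, neither $g_-$ nor $g_+$ is constant. With $A=\rho(c)\sqrt{\kappa/r_c}>0$, their means over a period are*

$$\bar g_-=-2\pi A\,(1-\lambda_c/\chi),\qquad \bar g_+=2A\Delta, \tag{6}$$

*where $\Delta$ is given by (21). At every merging crisis, $\Delta=0$.*

In particular, at a crisis the exponent $1/2$ in (4) is attained on both sides, and so is $\gamma(q)$ in (3) for small $q\ne0$.

### A. An induced transfer operator

We follow the points near $c$ until they have recovered their expansion, as in [10], and use smooth cutoffs, as in [6, 11]. Constants $C$ do not depend on $r\in\Omega$, $m$, $t$ or $q$. We reduce $|\varepsilon|$ and $q_0$ whenever needed, and $\|\cdot\|_j$ is the norm of $C^j[0,1]$.

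Let $\delta=\delta_m=2^{-m}$, with $m\ge m_0$ and $m_0$ large. Let $k_m(r)$ be the first $k$ with $|D_k|\ge\delta^{\eta-2}$. By (2), $k_m\le C+(2/\zeta)\log(1/\delta)$. Hence

$$\min_{k<k_m}|v_k-c|\ge C^{-1}\delta^{\eta/4},\qquad \sum_{k<k_m}\frac{|D_k|}{|v_k-c|}\le C\delta^{\eta/2-2}.$$

Take complex $r',y$ with $|r'-r|,|y|\le10\delta^2$. Put $x_k=f_{r'}^k(v+y)$ and $e_k=x_k-v_k$. Then

$$e_{k+1}=f_r'(v_k)\,e_k\Big(1+\frac{e_k}{2(v_k-c)}\Big)+(r'-r)x_k(1-x_k).$$

Divide by $D_{k+1}$ and use $\sum|D_k|^{-1}\le C$. Induction gives

$$|e_k|\le C\delta^2|D_k|,\qquad Df_{r'}^k(v+y)=D_k\big(1+O(\delta^{\eta/2})\big)\qquad(k\le k_m). \tag{7}$$

Write $u=x-c$. Let $\Xi$ be smooth and nonincreasing, equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$. The functions

$$\xi_0=1-\Xi(u^2/\delta_{m_0}^2),\qquad \xi_m=\Xi(u^2/\delta_m^2)-\Xi(u^2/\delta_{m+1}^2)\quad(m\ge m_0)$$

sum to $1$ for $x\neq c$. Call $m$ *outer* if $\delta_m>|\varepsilon|^{1/2-\theta}$, *inner* if $\delta_m\le|\varepsilon|^{1/2+\theta}$, and *middle* otherwise. Set $\tau_0=1$. For $m\ge m_0$, set $\tau_m=1+k_m(r_c)$ if $m$ is outer, and $\tau_m=1+k_m(r)$ if not.

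Apply (7), based at $r_c$ for outer $m$ and at $r$ otherwise. Rescale $u$ by $\delta$, and the image about $v_{k_m}$ by $\delta^2D_{k_m}$, which has size $\delta^\eta$. Then $f_r^{\tau_m}$ becomes a bounded holomorphic function of $U=u/\delta$, $|U|<3/2$, with derivative $-2rU(1+O(\delta^{\eta/2}))$. For outer $m$ it is also holomorphic in $\varepsilon/\delta^2$ in the unit disc. Moreover, on the support of $\xi_m$,

$$|Df^{\tau_m}|\asymp\delta^{\eta-1},\qquad |f^j(x)-c|\ge2\delta\quad(1\le j<\tau_m). \tag{8}$$

Define $P\varphi(y)=\sum_{f(x)=y}|f'(x)|^{q-1}\varphi(x)$ and

$$\mathcal L_m\varphi=(e^{-t}P)^{\tau_m}(\xi_m\varphi),\qquad \mathcal L=\sum_m\mathcal L_m,\qquad \mathcal S\varphi=\sum_m\sum_{0\le j<\tau_m}(e^{-t}P)^j(\xi_m\varphi).$$

Telescoping gives

$$(1-e^{-t}P)\,\mathcal S=1-\mathcal L. \tag{9}$$

Choose $q_1>0$ so that $|e^{-tj}|\,|Df^j|^{\operatorname{Re}q}\le C\delta^{-\eta}$ on the support of $\xi_m$ whenever $j\le\tau_m$, $|q|<q_1$ and $\operatorname{Re}t>-q_1$. By the rescaling above, each derivative of $\mathcal L_m\varphi$ costs at most $C\delta^{-\eta}$. For outer $m$, a derivative in $r$ costs $C\delta^{-2}$ and one derivative of $\varphi$. So

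$$\begin{aligned}\|\mathcal L_m\varphi\|_j&\le C\delta^{1-4\eta}\|\varphi\|_j&&(j\le2),\\ \|(\mathcal L_m^r-\mathcal L_m^{r_c})\varphi\|_j&\le C|\varepsilon|\delta^{-1-4\eta}\|\varphi\|_{j+1}&&(j\le1,\ m\text{ outer}).\end{aligned} \tag{10}$$

These bounds include $m=0$, with $\delta_0=1$. The operator $\mathcal L^{r_c}$ uses $k_m(r_c)$ for all $m$, but we split it into the same three zones.

Put $E_\pm=|\varepsilon|^{1/2\pm\theta-3\eta}$, so that $E_-^2\le E_+\le|\varepsilon|^{0.53}$. By (10), the inner terms and the differences of the outer terms add up to $O(E_+)$. The middle and inner terms add up to $O(E_-)$, even with an extra factor $\tau_m$.

**Lemma 1.** *For $(r,t,q)$ near $(r_c,0,0)$, the spectrum of $\mathcal L$ on $C^1$ near $1$ is one simple eigenvalue $\Lambda_r(t,q)$, with uniformly bounded spectral projection. For $r=r_c$ this also holds on $C^2$. The equation $\Lambda_r=1$ has a unique small root $t_r(q)$, holomorphic in $q$, and $t_r-t_{r_c}=O(E_-)$. For real $q$, the limit (1) exists and equals $t_r(q)$.*

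*Proof. Expansion.* At $r_c$ the map expands its orbifold metric, which is bounded below and is singular only on the orbit of $v$ [12]. Fix a closed neighbourhood $W$ of $c$ that misses this orbit. Every orbit segment ending in $W$ then has $|Df^j|\ge C^{-1}$, independently of $m_0$.

Call the branches with $m=0$ free and the others bound. By (7) and (8) we can fix $m_0$ so that the bound $\xi_m$ are supported well inside $W$ and, at $r_c$:

* the intermediate iterates of a bound step avoid $W$;
* a bound step followed by a run of free steps ending in $W$ expands by at least $4$.

Free runs expand exponentially in their length, by Mañé's theorem [8, Sec. III.5]. For runs of bounded length, these estimates persist up to a factor $2$ near $r_c$. A composition of $k$ steps contains either about $\sqrt k$ bound steps or a free run of about that length. Its least expansion $M_k$ is therefore as large as we like, if $k$ is large and then $|\varepsilon|$ is small. At $r_c$, iteration shows that $M_k$ grows exponentially.

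Differentiating $\mathcal L^k\varphi$ branch by branch gives

$$\|\mathcal L^k\varphi\|_j\le M_k^{-j}\,\||\mathcal L|^k1\|_0\,\|\varphi\|_j+C_k\|\varphi\|_{j-1}\qquad(j=1,2), \tag{11}$$

where $|\mathcal L|$ is the operator at $(\operatorname{Re}t,\operatorname{Re}q)$.

*The point $(r_c,0,0)$.* Here $\mathcal L$ is positive and preserves integrals, so $\varrho=\lim\|\mathcal L^k1\|_0^{1/k}\ge1$. By (11) and Hennion's theorem [13], the essential spectral radius on $C^1$ and $C^2$ is less than $\varrho$. The spectral radius, which is at least $\varrho$, is thus attained at an eigenvalue. Since $\mathcal L$ does not increase $L^1$ norms, this radius is $1$, and there are no Jordan blocks on the unit circle. So the powers of $\mathcal L$ are bounded, and averaging $\mathcal L^k1$ gives a fixed function $h\ge0$ with $\int h=1$.

If $\mathcal L\varphi=\varphi$, then $\mathcal S\varphi$ is a multiple of $\rho$, by (9). Also $\mathcal S\varphi=\varphi$ on $W$. Hence $\mathcal S\varphi=0$ makes all bound terms vanish, and forces $\varphi=0$. The eigenvalue $1$ is therefore simple.

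*Perturbation.* Fix $k$ large. By (10) and (11), near $(r_c,0,0)$,

$$\|\mathcal L^k\varphi\|_1\le\tfrac12\|\varphi\|_1+C\|\varphi\|_0. \tag{12}$$

The operators are uniformly bounded on $C^0$ and $C^1$, and close to one another as maps $C^1\to C^0$. Under these conditions the Keller–Liverani theorem [14] says that the spectrum near and outside the unit circle moves little. It also says that the spectral projections keep their rank, stay bounded on $C^1$, and are close as maps $C^1\to C^0$. This gives $\Lambda_r$, holomorphic in $(t,q)$. At $r=r_c$, ordinary analytic perturbation theory applies on $C^2$.

Pairing the left eigenvector at $r$ with the $C^2$ eigenfunction at $r_c$ gives $\Lambda_r-\Lambda_{r_c}=O(E_-)$. Since $\partial_t\Lambda_{r_c}(0,0)=-\sum\tau_m\int\xi_mh<0$, Rouché's theorem gives the claims about $t_r$.

*The limit (1).* Let $q$ be real, so that $t_r$ is real. Splitting an orbit into completed steps and one incomplete step gives

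$$\sum_Ne^{-tN}Z_N=\sum_k\int\mathcal S\mathcal L^k1,$$

where $\varphi\mapsto\int\mathcal S\varphi$ is bounded on $C^0$. At $t=t_r$ the operator $\mathcal L$ is positive and quasi-compact. Its spectral radius is then an eigenvalue close to $1$, so it equals $1$. The series thus converges for $t>t_r$. It diverges at $t_r$, because $\mathcal L^k1\ge|\varphi|/\|\varphi\|_0$ for a nonzero fixed function $\varphi$.

Inequality (12) holds for every $\operatorname{Im}t$. By the analytic Fredholm theorem, the series extends meromorphically in $e^{-t}$ past its circle of convergence. So $e^{-Nt_r}Z_N$ is a nonzero exponential polynomial with unimodular bases, up to an exponentially small term. It grows at most polynomially, and is bounded below on a set of $N$ with bounded gaps. Finally, $Z_{N+1}\le4^qZ_N$ for $q\ge0$, and the reverse holds for $q\le0$. This fills the gaps. ∎

From now on take $t=L_r(q):=t_r(q)$, and call the resulting operator $\mathcal M^r$. Write $\mathcal M=\mathcal M^{r_c}$. Let $h\in C^2$ satisfy $\mathcal Mh=h$ and $\int h=1$. Let $\nu_r$ satisfy $\nu_r\mathcal M^r=\nu_r$ and $\nu_r(h)=1$, and write $\nu=\nu_{r_c}$. These functionals are uniformly bounded on $C^1$. At $q=0$ they are Lebesgue measure.

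**Lemma 2.**

*(a) $\nu_r(\varphi)=e^{-L_r}\nu_r(P\varphi)$ if $\varphi\in C^1$ vanishes near $c$.*

*(b) $|\nu_r(\varphi)-\nu(\varphi)|\le CE_-\|\varphi\|_2$.*

*(c) $|\nu(\varphi)|\le Cw^{1-\eta}(\|\varphi\|_0+w\|\varphi'\|_0)$ if $\varphi$ is supported in an interval of length $w$.*

*Proof.* (a) Let $\mathcal D(\varphi)$ be the difference of the two sides. By (9),

$$\mathcal D(\varphi)=-\sum_m\sum_{1\le j<\tau_m}\mathcal D\big((e^{-L_r}P)^j(\xi_m\varphi)\big).$$

If $\varphi$ is supported in $|u|\ge w$, then by (8) the functions on the right are supported in $|u|\ge2w$. The claim is vacuous for $w>1/2$, and follows by repeatedly halving $w$.

(b) Write $\varphi=\nu(\varphi)h+(1-\mathcal M)\varphi_1$ with $\|\varphi_1\|_2\le C\|\varphi\|_2$. Then $\nu_r(\varphi)-\nu(\varphi)=\nu_r((\mathcal M^r-\mathcal M)\varphi_1)$. Apply (10) and Lemma 1.

(c) Interpolating $\|\varphi\|_0$ between $\|\varphi\|_1$ and $\int|\varphi|$ turns (12) into $\|\mathcal M^k\varphi\|_1\le\frac23\|\varphi\|_1+C\int|\varphi|$. Take a large $n_0$, and then $q_0$ so small that $n_0|q|,n_0|L|<q_1$. Hölder's inequality, between the operators at $(t,q)=(0,0)$ and at $n_0(\operatorname{Re}L,\operatorname{Re}q)$, gives

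$$\int|\mathcal M^i\varphi|\le C_1^{i/n_0}w^{1-1/n_0}\|\varphi\|_0,$$

with $C_1$ independent of $n_0$. Iterate the first inequality $j=\lceil5\log(1/w)\rceil$ times, so that $(2/3)^j\le w^2$. Since $\nu(\varphi)=\nu(\mathcal M^{jk}\varphi)$, the claim follows once $(1+5k\log C_1)/n_0\le\eta$. ∎

### B. The scaling law

The leading effect is the displacement of the inverse square-root spike at the critical value, as it is for smooth observables [6, 15].

*Reduction to the middle zone.* Split the exact identity $\nu_r((\mathcal M^r-\mathcal M)h)=0$ into zones. The inner terms give $O(E_+)$. By (10) and Lemma 2(a,b), the outer terms give

$$-\bar\tau\,(L_r-L)+O(E_+),\qquad \bar\tau=\sum_m\tau_m\,\nu(\xi_mh),$$

with $\tau_m$ taken at $r_c$. Here $\bar\tau\ge1$ at $q=0$, so $\bar\tau$ stays away from zero.

Let $\xi$ be the sum of the middle $\xi_m$. By Lemma 2(a), the middle terms of $\mathcal M^r$ give exactly $\nu_r(\xi h)$. Those of $\mathcal M$ have $C^2$ norm $O(E_-)$, so they give $\nu(\xi h)+O(E_-^2)$. Therefore

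$$\bar\tau\,(L_r-L)=\nu_r(\xi h)-\nu(\xi h)+O(E_+). \tag{13}$$

*Self-similarity.* Koenigs linearization at the continued periodic point, of multiplier $\mu_r$, gives a coordinate $\Phi_r$ on a fixed small interval $V\ni0$. It is analytic in $(r,y)$, and

$$\Phi_r(0)=\hat v_r,\qquad \Phi_r'(0)=-1,\qquad f^{\ell+d}\Phi_r(y)=f^\ell\Phi_r(\mu_ry).$$

For $\varphi$ supported in $V$, set $\tilde\nu_r(\varphi)=\nu_r\big((|\Phi_r'|^{q-1}\varphi)\circ\Phi_r^{-1}\big)$. Lemma 2(a), applied $\ell$ and $\ell+d$ times, gives

$$\tilde\nu_r\big(\varphi(\cdot/\mu_r)\big)=e^{dL_r}|\mu_r|^{1-q}\,\tilde\nu_r(\varphi). \tag{14}$$

This relation extends $\tilde\nu_r$ to all compactly supported $C^1$ functions on $\mathbb R$. Write $\tilde\nu=\tilde\nu_{r_c}$ and

$$a=\frac{1+q}2,\qquad \beta=1-q+\frac{L}{\chi},\qquad\text{so that}\quad \gamma=a+\beta-1.$$

At $r_c$ the factor in (14) is $|\mu|^\beta$. We take $q_0$ so small that $|a-\frac12|,|\beta-1|<\eta/4$.

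*Evaluation of (13).* We have $\xi=\Xi(r_cu^2/w_1)-\Xi(r_cu^2/w_2)$, with $w_1\asymp|\varepsilon|^{1-2\theta}$ and $w_2\asymp|\varepsilon|^{1+2\theta}$. For $\varphi$ supported in $|y|\le2w_1$, put $N_j(\varphi)=\sum_{i\le j}w_1^i\sup|\varphi^{(i)}|$. Use (14) $O(|\log|\varepsilon||)$ times to dilate the support to a fixed size inside $V$. Lemma 2(b) and $L_r-L=O(E_-)$ then give

$$\begin{aligned}|\tilde\nu_r(\varphi)|&\le Cw_1^{\operatorname{Re}\beta}N_1(\varphi),\\ |\tilde\nu_r(\varphi)-\tilde\nu(\varphi)|&\le CE_-|\log|\varepsilon||\,w_1^{\operatorname{Re}\beta}N_2(\varphi).\end{aligned} \tag{15}$$

In the coordinate $y$, the image of $c+u$ is

$$Y(u)=s+r_cu^2+O(\varepsilon^2+|u|^4),\qquad s=-\kappa\varepsilon,$$

and this also holds for small complex $u$. By Lemma 2(a), $\nu_r(\xi h)=e^{-L_r}\tilde\nu_r(\varphi_r)$, where $\varphi_r$ is the sum of $(|Y'|^{q-1}\xi h)\circ Y^{-1}$ over the two branches. Replacing $Y$ by $s+r_cu^2$ and $h$ by $h(c)$ turns $\varphi_r$ into

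$$\varphi^0(y)=2^qr_c^{a-1}h(c)\,Q(y-s),\qquad Q(y)=y_+^{a-1}\big[\Xi(y/w_1)-\Xi(y/w_2)\big].$$

On the support of $\xi$, these replacements change $Y-s$ and $h$ by relative amounts $O(|\varepsilon|^{1/2-\theta})$. The same bound holds after applying $u\partial_u$. Hence, with $N=w_2^{\operatorname{Re}a-1}(w_1/w_2)^2$,

$$N_2(\varphi^0)\le CN,\qquad N_1(\varphi_r-\varphi^0)\le C|\varepsilon|^{1/2-\theta}N,\qquad w_1^{\operatorname{Re}\beta}N\le C|\varepsilon|^{1/2-11\theta-\eta}.$$

By (15), $\nu_r(\xi h)=e^{-L}\tilde\nu(\varphi^0)+O(|\varepsilon|^{1-12\theta-5\eta})$, and this error is $O(E_+)$. The same argument with $s=0$ evaluates $\nu(\xi h)$. So (13) becomes

$$L_r-L=K\,\tilde\nu\big(Q(\cdot-s)-Q\big)+O(E_+),\qquad K=\frac{2^qr_c^{a-1}e^{-L}h(c)}{\bar\tau}. \tag{16}$$

*Removal of the cutoffs.* Put $Q_w(y)=-y_+^{a-1}(y/w)\,\Xi'(y/w)$, so that $Q=\int_{w_2}^{w_1}Q_w\,dw/w$. Define

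$$H(s)=\int_0^\infty\tilde\nu\big(Q_w(\cdot-s)-Q_w\big)\,\frac{dw}w. \tag{17}$$

For $w\ge|s|$, the integrand is $O(|s|w^{\operatorname{Re}\gamma-1})$ by (14). For $w\le|s|$ and bounded $s$, it is $O(w^{\operatorname{Re}a-\eta})$ by Lemma 2(c). So $H$ is continuous in $s$ and holomorphic in $q$. The ranges $w>w_1$ and $w<w_2$ contribute $O(E_+)$, and (16) gives

$$L_r-L=KH(-\kappa\varepsilon)+O(E_+).$$

Substituting $w\to e^Tw$ in (17) and using (14) shows that $H(e^Ts)=e^{\gamma T}H(s)$. Thus (3) holds with

$$G_\pm(q,x)=Ke^{-\gamma x}H(\mp\kappa e^x). \tag{18}$$

At $q=0$, $\tilde\nu$ is Lebesgue measure and $H=0$. This proves Theorem 1. ∎

### C. The amplitudes

At $q=0$ we have $\mathcal Sh=\bar\tau\rho$, and $\mathcal Sh=h$ near $c$. Hence $K\kappa^\gamma=A$ there. The density $\rho$ is continuous off the orbit of $v$. If it vanished at $c$, it would vanish at the dense set of preimages of $c$. So $A>0$.

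Put $\omega_j=2\pi j/T$, $\beta_j=\beta+i\omega_j$ and $\gamma_j=\gamma+i\omega_j$. By (14), the distribution

$$\tilde\nu_j(\varphi)=\frac1T\int_0^Te^{-\beta_jx}\,\tilde\nu\big(\varphi(e^{-x}\cdot)\big)\,dx$$

is homogeneous of degree $\beta_j-1$. It therefore equals $b_j^+y_+^{\beta_j-1}+b_j^-y_-^{\beta_j-1}$ [16]. The $b_j^\pm$ are the Fourier coefficients, in $\log|y|$, of $|y|^{1-\beta}\tilde\nu$ on $\pm y>0$. They are holomorphic in $q$ and uniformly $O(1+|j|)$. At $q=0$ we have $b_0^\pm=1$, and the others vanish.

The $j$th Fourier coefficient $H_j^\pm$ of $e^{-\gamma x}H(\mp e^x)$ is given by (17) at $s=\mp1$, with $\tilde\nu_j$ in place of $\tilde\nu$. Euler's beta integral, continued analytically in $\gamma_j$, gives

$$H_j^-=b_j^+\int_0^\infty\big[(y-1)_+^{a-1}-y^{a-1}\big]y^{\beta_j-1}dy=b_j^+\,\frac{\Gamma(a)\Gamma(-\gamma_j)}{\Gamma(1-\beta_j)}, \tag{19}$$

$$H_j^+=b_j^-\mathrm B(a,\beta_j)+b_j^+\mathrm B(\beta_j,-\gamma_j)=\mathrm B(a,\beta_j)\Big[b_j^--b_j^+\frac{\sin\pi a}{\sin\pi\gamma_j}\Big]. \tag{20}$$

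Let a dot denote $\partial_q$ at $q=0$. By (18), the Fourier coefficients of $g_\pm$ are $A\kappa^{i\omega_j}\dot H_j^\pm$.

*The means.* We have $\Gamma(\frac12)\Gamma(-\frac12)=-2\pi$ and $1/\Gamma(1-\beta)=q(1-\lambda_c/\chi)+O(q^2)$. Also $\mathrm B(\frac12,1)=2$ and $\sin\pi a/\sin\pi\gamma=1+O(q^2)$. This gives (6), with

$$\Delta=\dot b_0^--\dot b_0^+. \tag{21}$$

If $\mu<0$, then $\tilde\nu_0$ scales by the same factor under $\mu$ and under $|\mu|$. It is therefore even, so $b_0^+=b_0^-$ and $\Delta=0$.

*Nonconstancy.* Let $r_c$ be an $n$-band crisis, and put $\Psi=\dot\nu$. Differentiating Lemma 2(a) gives, in the sense of distributions away from $c$,

$$\Psi=\log|f'|-\lambda_c+\Psi\circ f. \tag{22}$$

On $\pm y>0$, the definition of $\tilde\nu$ gives

$$\Psi\circ\Phi+\log|\Phi'|=\Big(\frac{\lambda_c}\chi-1\Big)\log|y|+\sum_j\dot b_j^\pm|y|^{i\omega_j}. \tag{23}$$

If $g_-$ is constant, (19) gives $\dot b_j^+=0$ for $j\ne0$. If $g_+$ is constant, (20) gives $\dot b_j^-=\dot b_j^+/\cosh\pi\omega_j$ for $j\ne0$, which decays exponentially. In either case $\Psi$ is a continuous function on some open interval.

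The images of that interval reach $c$ and then cover $J$, since $f^n|_J$ is conjugate to the full tent map. The orbit of $v$ misses the interior of $J$. So (22) makes $\Psi$ continuous throughout that interior. The periodic sum in (23) is then bounded on the side corresponding to $J$, and $e^\Psi\asymp|x-p|^{\lambda_c/\chi-1}$ near $p$ in $J$. By (22), $\Psi$ is symmetric about $c$. Hence $e^\Psi$ is integrable on $J$.

Integrate $e^{\Psi\circ f^n}|Df^n|=e^{n\lambda_c}e^\Psi$ over $J$. Since $f^n$ covers $J$ twice, $e^{n\lambda_c}=2$. The same identity shows that the fixed point of $f^n$ inside $J$ has multiplier $\pm2$.

A standard integrality property [17] excludes this. The map $f$ is affinely conjugate to $X\mapsto X^2-R$, with $R=r_c(r_c-2)/4$. Preperiodicity of the critical point is a monic integer equation for $R$, so $R$ and all periodic points are algebraic integers. The multiplier is $2^n\prod X_i$, a product over the orbit. Thus $2^{1-n}$ would be an algebraic integer, which is false for $n\ge2$. This proves Theorem 2. ∎

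### D. Interior crises

Before the crisis $s>0$, and the spike moves into the bands. After it $s<0$, and part of the spike falls outside them. By (22), $\Psi$ measures the accumulated stretching of an orbit in excess of the rate $\lambda_c$. By (23), $\Delta$ is the logarithmic average of $\Psi$ just outside a band minus its average just inside. In this sense it is the mean stretching gained in a burst.

Equation (4) and Theorem 2 prove the exponent $1/2$ fitted in [2], at every interior crisis. They also show that a pure power law never holds, and that a square-root singularity is already present before the crisis.

At the 3-band crisis, $r_c\approx3.8568$, we have

$$\chi/2<\lambda_c<\chi. \tag{24}$$

For the upper bound, $n\lambda_c$ is the entropy of an absolutely continuous measure for the two-branch map $f^n|_J$ [18], so it is at most $\log2$. The unstable 3-cycle has multiplier $e^{3\chi}=8-4R+4R\sqrt{4R-7}\approx3.71>2$.

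For the lower bound, rescale $f^n|_J$ to $x\mapsto2F(x^2)-1$ on $[-1,1]$. Here $F$ is an increasing diffeomorphism of $[0,1]$ with negative Schwarzian derivative, and $4F'(1)=e^{n\chi}$. Put $y=x^2$. In the metric $dx/\sqrt{1-x^2}$, which gives the same Lyapunov exponent, the derivative is

$$2F'(y)\sqrt{\frac{y(1-y)}{F(y)(1-F(y))}}\ \ge\ 2\sqrt{F'(y)},$$

because $F$ expands cross-ratios. Moreover,

$$\frac{F'(0)}{F'(1)}=\prod_{i=1}^{n-1}\frac{|f^i(c)-c|}{|f^i(p)-c|}>1\qquad(n=2,3),$$

since $f(c)$ and $f^2(c)$ are the extreme points of the attractor. The minimum principle gives $F'(y)>F'(1)$ for $y<1$, and hence $\lambda_c>\chi/2$.

At this crisis, therefore, $\bar g_-<0$ and $\gamma'(0)=\lambda_c/\chi-\frac12>0$. The critical exponent does vary with $q$, and all the logarithms in (5) are present. In particular,

$$\sigma^2(r)-\sigma^2(r_c)=\Big(1-\frac{2\lambda_c}\chi\Big)\log\frac1{|\varepsilon|}\;(\lambda(r)-\lambda_c)+O(|\varepsilon|^{1/2}), \tag{25}$$

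with a nonzero coefficient. Along $\Omega$ the fluctuations do not jump, but they are more singular than the MLE by one logarithm.

### E. Merging crises

Here $\mu<0$, so $f^d$ exchanges the two sides of $p$. This is the reason that $\bar g_+=0$.

Consider the merging of two bands into one, at $r_c\approx3.679$. There $e^{2\chi}=(r_c-2)^2>2$, so the proof of (24) applies and $\bar g_-<0$. Averaged over a period in $\log|\varepsilon|$, the leading term of the MLE rises to $\lambda_c$ like a square root and is flat beyond the crisis. This is the shape of the knee in [2].

The two straight lines fitted there do not persist as $\varepsilon\to0$. At every merging crisis $g_\pm$ are nonconstant, so neither side has a finite slope, even after any set of density zero is discarded. Since $g_+$ has mean zero, $\lambda(r)-\lambda_c$ takes both signs after the crisis, with size $\varepsilon^{1/2}$, on parameter sets of positive lower density. The fluctuations are not asymptotically constant either: at the two-band merging, (25) holds with a nonzero coefficient.

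## III. Conclusions

Interior and merging crises of the logistic map obey the same law (3). They differ in the sign of the multiplier of the mediating orbit. A negative multiplier forces the mean amplitude of the MLE after the crisis to vanish, while a positive one leaves the burst term $2A\Delta$.

The exponent $\gamma(q)$ links two earlier results. At $q=0$ it is the $1/2$ of fractional response [6, 19]. Formally setting $q=1$, where $L$ is the topological entropy, gives $h_{\rm top}/\chi$. This is the Hölder exponent of the entropy, studied by Isola and Politi and determined by Dobbs and Mihalache [20]. A related square-root law, for the dimension of Julia sets near $r=4$, is due to Dobbs, Graczyk and Mihalache [21].

Our proof covers only a neighbourhood of $q=0$, and the error exponent $0.53$ is not optimized. We have not determined the sign of $\Delta$ at interior crises, although the data of [2] suggest that it is positive. The other systems studied in [2], including the Hénon map and the Duffing oscillator, are not treated here.
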